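\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lh}{\mathscr L_h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathscr O}
\newcommand{\W}{\mathbf W}
\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\I}{\mathbf I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the magnetic tunneling formulas for discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of the tunneling asymptotics, first studied by Fournais and Morin, for the magnetic Neumann Laplacian outside two discs or a square lattice of discs. A mean value formula identifies the interaction of two discs with one Taylor coefficient of an explicit function, and no other sharp estimate between different discs is needed. The proof treats simple and double ground states together and gives the leading constant explicitly. It applies when the distance between centers is at least three radii, instead of six or twenty-five. It also corrects the original statements: the prefactor of the splitting is of order $h^{3/2}$, not $h$.
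\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

Fix $B,R>0$ and a set $V\subset\R^2$ of points at mutual distances at least $L>2R$. Let $\Omega_V$ be the plane with the closed discs of radius $R$ around these points removed. We study, as $h\to0$, the low spectrum of the magnetic Neumann realization $\Lh^V$ of
\[
\Lh=\Big(-ih\partial_{x_1}+\frac{Bx_2}2\Big)^2+\Big(-ih\partial_{x_2}-\frac{Bx_1}2\Big)^2
\]
on $\Omega_V$. Each disc binds states along its boundary, and tunneling splits their common energy by an exponentially small amount.

Such splittings are usually computed from the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. With a magnetic field, its entries are oscillatory integrals. For radial wells they were bounded from below in \cite{FSW} and evaluated in \cite{HK,M,FMR}; see \cite{FGMR,FKSW} for non-radial wells and \cite{SW} for infinitely many wells. Frank \cite{F} obtained upper bounds for periodic obstacles. The sharp problem for discs was taken up by Fournais and Morin \cite{FM}, and our aim is a simpler proof of their three main theorems. These cannot be proved exactly as printed, because their prefactor is too large by a factor of order $h^{-1/2}$. We prove corrected statements, with the same relative precision and under weaker hypotheses. The differences are listed in Section~\ref{sec.compare}.

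From \cite{FM} we keep the truncated one-disc states, their orthonormalization by a Gram matrix, and their expression through Kummer's function, a device which goes back to \cite{FSW}. The argument is shortened in three places.
\begin{itemize}
\item The interaction is read off from the Taylor expansion of one state at the center of the other disc. This is the re-expansion idea of multiple scattering theory \cite{KR}. It is related to the angular integration in \cite{FSW} and to the use of the Landau resolvent in \cite{FKSW}. What remains is a Cauchy integral on a circle, of the kind familiar from the asymptotics of Laguerre polynomials \cite[\S8.22]{Sz}.
\item We subtract the one-disc energy before orthonormalizing. The Gram matrix is then needed only up to $o(1)$. Overlap asymptotics, weighted resolvent bounds and $\ell^p$ estimates disappear.
\item As in \cite{FM,FKSW}, the IMS formula shows that no state is missed. We choose the partition of unity so that the Landau gap absorbs the localization error, and Agmon estimates are not needed.
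\end{itemize}

We quote one result. It concerns the operator $\Lh^0$ with $V=\{0\}$ and is already needed to state the theorems. It is the exterior version of \cite[Theorem 5.3.1]{FH}; see \cite[Section 4]{FS}, and \cite[Sections 2 and 3.1]{HKN} for the form below. Let $\mu(h,m)$ be the lowest eigenvalue of $\Lh^0$ on functions $e^{im\theta}f(r)$, and let $\mu_1\le\mu_2\le\mu_3$ be the first three eigenvalues of $\Lh^0$.

\begin{theorem}[One obstacle]\label{thm.single}
There are universal constants $\Theta_0\in(0,1)$, $\mathcal C_1>0$ and $\mathcal C_0,\mathcal C_2\in\R$ with the following property. Set
\[
\xi_h=\frac{BR^2}{2h}+\sqrt{\frac{\Theta_0BR^2}h}+\mathcal C_2,\qquad c_0=\frac{3\mathcal C_1\sqrt{\Theta_0}}{R^2}.
\]
As $h\to0$, uniformly for integers $m$ with $|m-\xi_h|\le2$,
\[
\mu(h,m)=\Theta_0Bh+\frac{\mathcal C_1\sqrt B}Rh^{3/2}+c_0h^2\big((m-\xi_h)^2+\mathcal C_0\big)+o(h^2),
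\]
and $\mu_1,\mu_2,\mu_3$ are the three smallest of these numbers.
\end{theorem}

Let $\cM$ be the set of angular momenta of the ground states of $\Lh^0$. Like the main theorems of \cite{FM}, ours concern two regimes.
\begin{enumerate}
\item[(A)] $h\to0$ along an \emph{$e_0$-sequence} with $|e_0|<\frac12$, meaning that $\xi_h\to e_0$ modulo $\Z$. Then $\cM=\{m_-\}$ with $m_-=\xi_h-e_0+o(1)$. We put $g=c_0(1-2|e_0|)$.
\item[(B)] $h\to0$ through values at which $\mu_1=\mu_2$. Then $\cM=\{m_-,m_+\}$ with $m_\pm=\xi_h\pm\frac12+o(1)$. We put $g=2c_0$.
\end{enumerate}
The descriptions of $\cM$ follow from Theorem~\ref{thm.single}, which also shows that in both regimes
\begin{equation}\label{eq.gap}
\Lh^0\ge\mu_1+(g+o(1))h^2\quad\text{on the orthogonal complement of the ground states.}
\end{equation}
We write $\mathscr E_h$ for the spectral subspace of $\Lh^V$ associated with $(-\infty,\mu_1+\frac g2h^2]$.

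\subsection{Tunneling between two obstacles}

For $\ell>2R$ let
\begin{gather*}
K_\ell=\frac{\ell+\sqrt{\ell^2-4R^2}}{2R},\qquad
S_h(\ell)=\frac{B\ell}4\sqrt{\ell^2-4R^2}-\big(BR^2+2\sqrt{h\Theta_0BR^2}\big)\ln K_\ell,\\
t_h(\ell)=C_\ell\,h^{3/2}e^{-S_h(\ell)/h}.
\end{gather*}
The constant $C_\ell>0$ is
\begin{equation}\label{eq.C}
C_\ell=\frac{2\sqrt{2B}\,\Gamma(\delta_0)}{R\,\mathcal I}\,
\frac{K_\ell^{2\mathcal C_2-2\delta_0}}{\sqrt{1-K_\ell^{-4}}}\,
\exp\Big(-\Theta_0\frac{K_\ell^2+1}{K_\ell^2-1}\Big),
\end{equation}
where
\[
\delta_0=\frac{1-\Theta_0}2,\qquad
v(t)=\int_0^\infty e^{-ts-s^2/2}s^{\delta_0-1}\dd s,\qquad
\mathcal I=\int_{-\sqrt{2\Theta_0}}^\infty e^{-t^2/2}v(t)^2\dd t.
\]
We abbreviate $K=K_L$ and $t_h=t_h(L)$.

\begin{theorem}[Two obstacles, simple ground state]\label{thm.A}
Let $L\ge3R$ and $V=\{(\pm\frac L2,0)\}$. In regime {\rm(A)} and for small $h$, the operator $\Lh^V$ has exactly two eigenvalues $\lambda_1<\lambda_2$, and no other spectrum, below $\mu_1+\frac12c_0(1-2|e_0|)h^2$. They satisfy
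\[
\lambda_2-\lambda_1=2K^{-2e_0}t_h(1+o(1)).
\]
\end{theorem}

\begin{theorem}[Two obstacles, double ground state]\label{thm.B}
Let $L\ge3R$ and $V=\{(\pm\frac L2,0)\}$. In regime {\rm(B)} and for small $h$, the operator $\Lh^V$ has exactly four eigenvalues $\lambda_1\le\dots\le\lambda_4$, and no other spectrum, below $\mu_1+c_0h^2$. Both $\lambda_2-\lambda_1$ and $\lambda_4-\lambda_3$ equal
\[
(K+K^{-1})\,t_h(1+o(1)),
\]
while $\lambda_3-\lambda_2=o(t_h)$.
\end{theorem}

\subsection{Periodic obstacles}

Write $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$. Define $\X$ on $\ell^2(L\Z^2)$ and $\Y$ on $\ell^2(L\Z^2)\otimes\C^2$ by
\[
\X_{\alpha\beta}=e^{\frac{iB}{2h}\alpha\wedge\beta},\qquad
\Y_{\alpha\beta}^{\sigma\sigma'}=-\sigma'e^{\frac{iB}{2h}\alpha\wedge\beta}\,
e^{i\frac{\sigma-\sigma'}2\arg(\beta-\alpha)}K^{\frac{\sigma+\sigma'}2}
\]
for $|\alpha-\beta|=L$ and $\sigma,\sigma'=\pm1$, all other entries being zero. The operator $\X$ is Harper's operator; see \cite[Section 1.4]{FM}.

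\begin{theorem}[Square lattice]\label{thm.lattice}
Let $L\ge3R$ and $V=L\Z^2$. For small $h$, the restriction of $\Lh^V$ to $\mathscr E_h$ is unitarily equivalent to a bounded operator of the form
\begin{enumerate}
\item $\mu_1\I+K^{-2e_0}t_h\X+o(t_h)$ in regime {\rm(A)},
\item $\mu_1\I+t_h\Y+o(t_h)$ in regime {\rm(B)}.
\end{enumerate}
The remainders are in operator norm, and the same holds with $-\X$, $-\Y$ in place of $\X$, $\Y$.
\end{theorem}

\subsection{Comparison with the original statements}\label{sec.compare}

Theorems~\ref{thm.A}--\ref{thm.lattice} correspond to Theorems 3--5 of \cite{FM}; we refer throughout to the arXiv text of November 2024. There the hypothesis is $L>6R$ for two discs and $L>25R$ for the lattice. The exponent $S_h$ is the same as ours, but the prefactor is $h$ in place of $h^{3/2}$.

The discrepancy comes from the proof of \cite[Lemma 19]{FM}. Green's formula expresses the interaction of the left and right states $\Phi_\ell,\Phi_r$ as the integral over $\{x_1=0\}$ of
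\[
h^2\big(\overline{\Phi_r}\,\partial_1\Phi_\ell-\Phi_\ell\,\partial_1\overline{\Phi_r}\big)+ihBx_2\,\Phi_\ell\overline{\Phi_r},
\]
and the last term is lost in the next step of that proof. At the saddle point $x_2=-\frac i2\sqrt{L^2-4R^2}$, the two terms are to leading order $\mp\frac12hB\sqrt{L^2-4R^2}\,\Phi_\ell\overline{\Phi_r}$, so they cancel. This only explains the difference; our proof does not use this integral.

There are three smaller changes. The formulas of \cite{FM} in regime (B) carry an extra factor $K^{-1/2}$. The sign in front of $\arg(\beta-\alpha)$ in our $\Y$ is the one in their Lemma 19, which is opposite to the one in their definition of $\Y$. Finally, $1-2e_0$ in their Theorem 5 should read $1-2|e_0|$.

\subsection{Organization of the paper}

Section~\ref{sec.single} describes the one-disc ground states and proves the mean value formula. Section~\ref{sec.reduction} derives the interaction matrix for an arbitrary set $V$, in both regimes at once. The three theorems are deduced in Section~\ref{sec.proofs}. Appendix~\ref{app.interaction} evaluates the Cauchy integral, and Appendix~\ref{app.error} checks the inequality for which $L\ge3R$ is needed.

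\section{The single obstacle operator}\label{sec.single}

A dilation replaces $(B,R,L)$ by $(BR^2,1,L/R)$ and multiplies $\Lh^V$, $c_0$ and $t_h$ by $R^2$. We therefore take $R=1$ from now on, and set
\[
b=\frac B{2h},\qquad H=h^{-2}\Lh,\qquad \mu=h^{-2}\mu_1=2b(1-2\delta),\qquad \kappa=\sqrt{2\Theta_0}.
\]
This defines $\delta$. By Theorem~\ref{thm.single}, as $b\to\infty$,
\begin{equation}\label{eq.m}
\delta\to\delta_0\in(0,\tfrac12),\qquad m=b+\kappa\sqrt b+\cO(1)\quad(m\in\cM).
\end{equation}
We identify $x\in\R^2$ with $z=re^{i\theta}\in\C$. Scalar products are linear in the first variable. The magnetic translations $\tau_\alpha u(x)=e^{ib\alpha\wedge x}u(x-\alpha)$ commute with $H$, preserve the magnetic Neumann condition, and satisfy $\tau_\alpha^*\tau_\beta=e^{-ib\alpha\wedge\beta}\tau_{\beta-\alpha}$.

\subsection{The ground states}

For $u=e^{im\theta}f(r)$, the equation $Hu=\mu u$ reads
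\begin{equation}\label{eq.ode}
-\frac1r(rf')'+\Big(\frac mr-br\Big)^2f=\mu f.
\end{equation}
The substitution $f=r^me^{-br^2/2}U(br^2)$ turns it into Kummer's equation $wU''+(m+1-w)U'-\delta U=0$. One solution is
\begin{equation}\label{eq.U}
U_m(w)=\int_0^\infty e^{-ws}(1+s)^{m-\delta}s^{\delta-1}\dd s,\qquad \operatorname{Re}w>0,
\end{equation}
since inserting it produces the integral of $-\partial_s[e^{-ws}s^\delta(1+s)^{m+1-\delta}]$. Put
\[
f_m(r)=r^me^{-br^2/2}U_m(br^2),\qquad \phi_m=e^{im\theta}f_m(r),\qquad N_m=\|\phi_m\|_{L^2(|x|>1)}.
\]
Then $H\phi_m=\mu\phi_m$ in the whole punctured plane. Up to a constant, $f_m$ is the only solution of \eqref{eq.ode} that is square integrable at infinity. Hence the functions $\Phi_m=\phi_m/N_m$, $m\in\cM$, restricted to $|x|>1$, form an orthonormal basis of ground states. In particular $f_m'(1)=0$.

\begin{lemma}\label{lem.norm}
Let $m\in\cM$. Then
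\begin{equation}\label{eq.norm}
N_m^2=\sqrt{\pi/2}\;\mathcal I\;m!\,b^{-m-1-\delta}(1+o(1)).
\end{equation}
For fixed $\rho>1$, and with $d(\rho)=\rho^2-1-2\ln\rho>0$,
\begin{equation}\label{eq.tail}
\int_{|x|>\rho}\big(|\Phi_m|^2+|\partial_r\Phi_m|^2\big)\dd x\le e^{-bd(\rho)+o(b)}.
\end{equation}
\end{lemma}

\begin{proof}
For $t>-\sqrt m$, let
\[
\psi_m(t)=\sqrt m\,t-m\ln\Big(1+\frac t{\sqrt m}\Big)=\int_0^t\frac{u\dd u}{1+u/\sqrt m}\ge0.
\]
It tends to $t^2/2$, and it increases with $m$ when $t\ge0$. So $e^{-\psi_m(t)}\le e^{-3t}(1+t/3)^9$ for $t\ge0$ and $m\ge9$. Rescaling $s$ in \eqref{eq.U} gives
\[
v_m(t):=m^{\delta/2}U_m(m+\sqrt m\,t)=\int_0^\infty e^{-ts-\psi_m(s)}\Big(1+\frac s{\sqrt m}\Big)^{-\delta}s^{\delta-1}\dd s.
\]
By dominated convergence, $v_m$ is uniformly bounded on $[-2,\infty)$ and converges there to $v$. The change of variable $br^2=m+\sqrt m\,t$ yields
\[
N_m^2=\pi b^{-m-1}m^{m+\frac12-\delta}e^{-m}\int_{(b-m)/\sqrt m}^\infty e^{-\psi_m(t)}v_m(t)^2\dd t.
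\]
The lower limit tends to $-\kappa>-2$, so the integral tends to $\mathcal I$. Stirling's formula gives \eqref{eq.norm}, and also $N_m^2=e^{-b+o(b)}$.

The bound on $v_m$ shows that $U_m(b)=\cO(1)$. The condition $f_m'(1)=0$ reads $2bU_m'(b)=(b-m)U_m(b)$, so $U_m'(b)=\cO(1)$ too. Both $U_m$ and $|U_m'|$ are decreasing, whence
\[
|f_m(r)|+|f_m'(r)|\le\cO(b)\,r^{m+1}e^{-br^2/2}\qquad(r\ge1).
\]
For large $b$, the logarithmic derivative of $r^{2m+3}e^{-br^2}$ is at most $-1$ on $[\rho,\infty)$. Its integral over this interval is thus at most $\rho^{2m+3}e^{-b\rho^2}$, and \eqref{eq.tail} follows.
\end{proof}

\subsection{A mean value formula}

Given $\rho\in(1,L-1)$, let $0\le\chi\le1$ be a smooth radial function, independent of $h$, equal to $1$ for $|x|\le\rho$ and with compact support in $|x|<L-1$. The defect of the truncated state $\chi\phi_m$ is
\begin{equation}\label{eq.E}
E_m=[H,\chi]\phi_m=-e^{im\theta}\Big(\frac1r(r\chi'f_m)'+\chi'f_m'\Big).
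\end{equation}
It is supported in $\rho\le|x|<L-1$. Its pairing with a solution depends only on the behavior of that solution at the origin.

\begin{lemma}\label{lem.mean}
If $u$ is smooth and $Hu=\mu u$ in the disc $|x|<L-1$, then for $m\in\cM$,
\[
\langle u,E_m\rangle=-4\pi b^{-m}\,\partial_z^mu(0).
\]
\end{lemma}

\begin{proof}
The Fourier coefficient $u_m(r)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})e^{-im\theta}\dd\theta$ solves \eqref{eq.ode}. Hence the Wronskian $\mathcal W=r(f_mu_m'-f_m'u_m)$ is constant. By \eqref{eq.E} and one integration by parts,
\[
\langle u,E_m\rangle=2\pi\int_0^{L-1}\chi'\,\mathcal W\dd r=-2\pi\mathcal W.
\]
We compute $\mathcal W$ by letting $r\to0$, with $h$ fixed. Among the monomials $z^j\bar z^l$ of degree at most $m$, only $z^m$ has angular momentum $m$. Taylor's formula for $u$ and for $r\partial_ru$ therefore gives
\[
r^{-m}u_m\to a,\qquad r^{1-m}u_m'\to ma,\qquad a=\partial_z^mu(0)/m!.
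\]
Replacing $s$ by $s/w$ in \eqref{eq.U}, we see that $w^mU_m(w)\to(m-1)!$ and $w^{m+1}U_m'(w)\to-m!$ as $w\to0^+$. Consequently
\[
r^mf_m\to(m-1)!\,b^{-m},\qquad r^{m+1}f_m'\to-m!\,b^{-m},
\]
and $\mathcal W=2\,m!\,b^{-m}a$.
\end{proof}

\section{Reduction to an interaction matrix}\label{sec.reduction}

Define a matrix indexed by $V\times\cM$ by
\begin{equation}\label{eq.W}
\W_{\alpha\beta}^{mk}=(-1)^{k+1}e^{-ib\alpha\wedge\beta}\,e^{i(k-m)\arg(\beta-\alpha)}\,K_\ell^{m+k-2\xi_h}\,t_h(\ell),\qquad \ell=|\alpha-\beta|,
\end{equation}
if $L\le\ell<2L$, and by $\W_{\alpha\beta}^{mk}=0$ otherwise.

\begin{theorem}\label{thm.reduction}
Let $L\ge3$, and let $V$ be any nonempty set of points at mutual distances at least $L$. In either regime and for small $h$, the restriction of $\Lh^V$ to $\mathscr E_h$ is unitarily equivalent to a bounded operator $\mu_1\I+\W+o(t_h)$ on $\ell^2(V\times\cM)$.
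\end{theorem}

We work with $A=h^{-2}\Lh^V-\mu$ and $T=h^{-2}t_h$. By Lemma~\ref{lem.error} in Appendix~\ref{app.error}, we can fix $\rho\in(1,L-1)$ so that the right side of \eqref{eq.tail} is $o(T)$. With the corresponding $\chi$, it follows from \eqref{eq.E} that
\begin{equation}\label{eq.eps}
\varepsilon:=\max_{m\in\cM}\Big(N_m^{-1}\|E_m\|+\|\Phi_m\|_{L^2(|x|>\rho)}\Big)
\quad\text{satisfies}\quad\varepsilon^2=o(T)=o(1).
\end{equation}
Comparing areas, a disc of radius $L$ contains at most $9$ points of $V$, and a disc of radius $2L$ at most $25$. The Cauchy--Schwarz inequality and Schur's test then give two bounds, which are all we need to handle infinite $V$.
\begin{enumerate}
\item[(a)] If $F_{\alpha m}$ is supported in $|x-\alpha|<L$, then the map $c\mapsto\sum c_{\alpha m}F_{\alpha m}$ from $\ell^2(V\times\cM)$ to $L^2$ has norm at most $\sqrt{18}\,\sup\|F_{\alpha m}\|$.
\item[(b)] A matrix whose entries vanish for $|\alpha-\beta|\ge2L$ has norm at most $50$ times the supremum of their moduli.
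\end{enumerate}

\subsection{Approximate eigenfunctions}

The function $\Psi_{\alpha m}=\tau_\alpha(\chi\Phi_m)$ satisfies the boundary condition on its own disc and vanishes near the others. So it lies in the domain of $A$, and $A\Psi_{\alpha m}=N_m^{-1}\tau_\alpha E_m$. Let
\[
J:\ell^2(V\times\cM)\to L^2(\Omega_V),\qquad Jc=\sum c_{\alpha m}\Psi_{\alpha m}.
\]
By (a), and since $A$ is closed, $J$ is bounded, takes values in the domain of $A$, and satisfies
\begin{equation}\label{eq.AJ}
\|AJ\|=\cO(\varepsilon).
\end{equation}

\begin{lemma}\label{lem.matrix}
We have $J^*AJ=h^{-2}\W+o(T)$ and $\|h^{-2}\W\|=\cO(T)$.
\end{lemma}

\begin{proof}
The entry of $J^*AJ$ in row $(\alpha,m)$ and column $(\beta,k)$ is $N_m^{-1}\langle\Psi_{\beta k},\tau_\alpha E_m\rangle$. It vanishes if $|\alpha-\beta|\ge2L$. If $\alpha=\beta$, its modulus is at most $\varepsilon^2$, because $E_m$ is supported in $|x|\ge\rho$. In the remaining case, removing the cutoff from $\Psi_{\beta k}$ costs at most $\|(1-\chi)\Phi_k\|\,N_m^{-1}\|E_m\|\le\varepsilon^2$. The entry is then
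\[
e^{-ib\alpha\wedge\beta}\,\frac{\langle\tau_{\beta-\alpha}\phi_k,E_m\rangle}{N_mN_k}+\cO(\varepsilon^2)
=h^{-2}\W_{\alpha\beta}^{mk}(1+o(1))+\cO(\varepsilon^2),
\]
uniformly in $\alpha,\beta$, by Lemma~\ref{lem.hop} in Appendix~\ref{app.interaction}. Moreover,
\begin{equation}\label{eq.Sprime}
h^{-1}S_h'(\ell)=b\sqrt{\ell^2-4}-\frac{2\kappa\sqrt b}{\sqrt{\ell^2-4}}\ge b\qquad(\ell\ge3,\ b\text{ large}),
\end{equation}
so the entries of $\W$ are $\cO(t_h)$. We conclude by (b) and \eqref{eq.eps}.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem.complete}
We have $J^*J=\I+o(1)$. For small $h$, the only $u\in\mathscr E_h$ with $J^*u=0$ is $u=0$.
\end{lemma}

\begin{proof}
On $\Omega_V$, consider the Lipschitz function
\[
\varphi(x)=2\pi\min\big(\operatorname{dist}(x,\partial\Omega_V),\tfrac12\big)^2\in[0,\tfrac\pi2].
\]
It vanishes quadratically at the boundary, and so
\begin{equation}\label{eq.grad}
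|\nabla\varphi|^2\le8\pi\varphi\le4\pi^2\sin\varphi.
\end{equation}
Since $L\ge3$, we have $\cos\varphi=\sum_\alpha\chi_0(\cdot-\alpha)$, where $\chi_0$ is continuous and radial, equals $1$ for $|x|=1$, and vanishes for $|x|\ge\frac32$. The terms of this sum do not overlap.

Define $J_0$ like $J$, with $\chi_0$ in place of $\chi$. Then $J_0^*J_0$ is diagonal, with entries $\|\chi_0\Phi_m\|^2$. By \eqref{eq.tail}, the mass of $\Phi_m$ concentrates on $|x|=1$, where $\chi=\chi_0=1$. Hence $J_0^*J_0=\I+o(1)$ and, by (a), $\|J-J_0\|=o(1)$. This proves the first claim.

Let $Q$ be the quadratic form of $A$ and let $u$ be in its domain. The IMS formula reads
\[
Q(u)=Q(u\cos\varphi)+Q(u\sin\varphi)-\int|\nabla\varphi|^2|u|^2\dd x.
\]
Put $g'=\frac34g$. Applying \eqref{eq.gap} around each disc gives, for small $h$,
\[
Q(u\cos\varphi)\ge g'\|u\cos\varphi\|^2-g'\|J_0^*u\|^2.
\]
The function $u\sin\varphi$ vanishes on $\partial\Omega_V$ and extends by zero to $\R^2$, where $H\ge2b$ (the lowest Landau level). Thus $Q(u\sin\varphi)\ge4b\delta\|u\sin\varphi\|^2$. Finally, \eqref{eq.grad} gives
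\[
(4b\delta-g')\sin^2\varphi-|\nabla\varphi|^2\ge-\frac{4\pi^4}{4b\delta-g'}=o(1).
\]
Altogether,
\[
Q(u)\ge(g'-o(1))\|u\|^2-g'\|J_0^*u\|^2.
\]
If $J^*u=0$, the last term is $o(1)\|u\|^2$. If also $u\in\mathscr E_h$, then $Q(u)\le\frac g2\|u\|^2$, which forces $u=0$.
\end{proof}

\subsection{The Gram matrix}

\begin{proof}[Proof of Theorem~\ref{thm.reduction}]
Let $\Pi$ be the orthogonal projection onto $\mathscr E_h$. Since $A\ge g/2$ on the range of $1-\Pi$, the bound \eqref{eq.AJ} gives
\[
\|(1-\Pi)J\|\le\frac2g\|AJ\|=\cO(\varepsilon),\qquad
\|J^*A(1-\Pi)J\|\le\|AJ\|\,\|(1-\Pi)J\|=\cO(\varepsilon^2).
\]
By Lemma~\ref{lem.complete}, the Gram matrix $\G=J^*\Pi J$ is $\I+o(1)$. Therefore $\mathbf U=\Pi J\G^{-1/2}$ is an isometry into $\mathscr E_h$. It is onto, because its range is closed and any $u\in\mathscr E_h$ orthogonal to it satisfies $J^*u=0$. By Lemma~\ref{lem.matrix} and \eqref{eq.eps},
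\[
\mathbf U^*A\mathbf U=\G^{-1/2}\big(J^*AJ+\cO(\varepsilon^2)\big)\G^{-1/2}=h^{-2}\W+o(T).
\]
Multiplying by $h^2$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm.A}, \ref{thm.B} and \ref{thm.lattice}}\label{sec.proofs}

In \eqref{eq.W}, the exponent $m+k-2\xi_h$ tends to $-2e_0$ in regime (A). In regime (B), with $m=m_\sigma$ and $k=m_{\sigma'}$, it tends to $\frac{\sigma+\sigma'}2$, and
\[
k-m=\frac{\sigma'-\sigma}2,\qquad(-1)^k=-\sigma'(-1)^{m_-}.
\]

\begin{proof}[Proof of Theorems \ref{thm.A} and \ref{thm.B}]
Here $\alpha\wedge\beta=0$, and up to an overall sign
\[
\W=t_h\begin{pmatrix}0&P\\P^*&0\end{pmatrix}+o(t_h),
\]
where $P=K^{-2e_0}$ in regime (A), and
\[
P=\begin{pmatrix}K^{-1}&-1\\1&-K\end{pmatrix}
=\begin{pmatrix}K^{-1/2}\\K^{1/2}\end{pmatrix}\begin{pmatrix}K^{-1/2}&-K^{1/2}\end{pmatrix}
\]
in regime (B). The eigenvalues of the block matrix are plus and minus the singular values of $P$. They are $\pm K^{-2e_0}$ in the first case, and $0,0,\pm(K+K^{-1})$ in the second. Theorem~\ref{thm.reduction} and the min-max principle give the claims.
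\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lattice}]
The only distances in $[L,2L)$ between lattice points are $L$ and $\sqrt2L$. By \eqref{eq.Sprime}, $t_h(\sqrt2L)=o(t_h)$, so by (b) we may keep only nearest neighbors in $\W$. Relabel the sites by the reflection $(\alpha_1,\alpha_2)\mapsto(\alpha_1,-\alpha_2)$, which reverses the signs of $\alpha\wedge\beta$ and $\arg(\beta-\alpha)$. Up to $o(t_h)$, the matrix $\W$ becomes $(-1)^{m_-+1}K^{-2e_0}t_h\X$ in regime (A), and $(-1)^{m_-+1}t_h\Y$ in regime (B). The sign can be chosen freely, since conjugation by $\operatorname{diag}\big((-1)^{(\alpha_1+\alpha_2)/L}\big)$ reverses the signs of $\X$ and $\Y$. Now apply Theorem~\ref{thm.reduction}.
\end{proof}

\appendix

\section{The interaction coefficient}\label{app.interaction}

\begin{lemma}\label{lem.hop}
Let $m,k\in\cM$ and $\gamma=\ell e^{i\omega}$. Uniformly for $L\le\ell\le2L$ and $\omega\in\R$,
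\[
\frac{\langle\tau_\gamma\phi_k,E_m\rangle}{N_mN_k}
=(-1)^{k+1}e^{i(k-m)\omega}K_\ell^{m+k-2\xi_h}\,h^{-2}t_h(\ell)\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
1. \emph{An exact formula.} Since $i\gamma\wedge z=\frac12(\bar\gamma z-\gamma\bar z)$, we have
\[
\tau_\gamma\phi_k=(z-\gamma)^k\,e^{b\bar\gamma z-\frac b2(z\bar z+\ell^2)}\,U_k\big(b(z-\gamma)(\bar z-\bar\gamma)\big).
\]
This solves $Hu=\mu u$ for $|z|<\ell$, so Lemma~\ref{lem.mean} applies. Near the origin the right side is a convergent power series in $z$ and $\bar z$. To compute $\partial_z^m$ at $0$ we may thus put $\bar z=0$. With $z=e^{i\omega}\zeta$, this gives
\begin{equation}\label{eq.exact}
\langle\tau_\gamma\phi_k,E_m\rangle=(-1)^{k+1}e^{i(k-m)\omega}\,4\pi b^{-m}F^{(m)}(0),
\end{equation}
where
\[
F(\zeta)=e^{b\ell\zeta-b\ell^2/2}(\ell-\zeta)^k\,U_k\big(b\ell(\ell-\zeta)\big)
\]
is holomorphic for $\operatorname{Re}\zeta<\ell$.

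2. \emph{Cauchy's formula.} We integrate over the circle $\zeta=K_\ell^{-1}e^{i\vartheta}$. Put $q=K_\ell^{-2}<1$ and $y=e^{i\vartheta}-1$. From $\ell=K_\ell+K_\ell^{-1}$ we get $\ell\zeta=(1+q)(1+y)$ and $\ell-\zeta=K_\ell(1-qy)$. Hence
\begin{equation}\label{eq.cauchy}
\frac{F^{(m)}(0)}{m!}=e^{b(1+q-\ell^2/2)}K_\ell^{m+k}\cdot\frac1{2\pi}\int_{-\pi}^\pi G(\vartheta)\,U_k(bw)\dd\vartheta,
\end{equation}
with
\[
G(\vartheta)=e^{b(1+q)y-im\vartheta}(1-qy)^k,\qquad w=(K_\ell^2+1)(1-qy).
\]
Since $1+q-\ell^2/2=-\frac\ell2\sqrt{\ell^2-4}$, the factor in front is exactly
\[
e^{b(1+q-\ell^2/2)}K_\ell^{m+k}=e^{-S_h(\ell)/h}\,K_\ell^{m+k-2\xi_h+2\mathcal C_2}.
\]

3. \emph{The limit.} We set $\vartheta=t/\sqrt b$ and use dominated convergence. For uniformity, it suffices to let $\ell$ depend on $h$ and converge in $[L,2L]$; in the limits below, $q$ and $K_\ell$ stand for their limiting values.

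The identity $|1-qy|^2=1+2q(1+q)(1-\cos\vartheta)$ and $k/b\to1$ give, for some $c>0$,
\[
|G(\vartheta)|\le e^{-(1+q)(b-kq)(1-\cos\vartheta)}\le e^{-ct^2}\qquad(|\vartheta|\le\pi).
\]
For fixed $t$, Taylor's formula and \eqref{eq.m} give
\begin{align*}
\log G&=i\vartheta\big(b-m+(b-k)q\big)-\frac{\vartheta^2}2\big(b+(b-k)q-kq^2\big)+\cO(b|\vartheta|^3)\\
&\longrightarrow-i\kappa(1+q)t-\tfrac12(1-q^2)t^2.
\end{align*}
Next, $\operatorname{Re}w\ge K_\ell^2+1>2$ on the whole circle, and $(1+s/b)^{k-\delta}\le e^{2s}$. Therefore
\[
b^\delta U_k(bw)=\int_0^\infty e^{-ws}\Big(1+\frac sb\Big)^{k-\delta}s^{\delta-1}\dd s
\]
is uniformly bounded. For fixed $t$, it tends to $\int_0^\infty e^{-K_\ell^2s}s^{\delta_0-1}\dd s=\Gamma(\delta_0)K_\ell^{-2\delta_0}$. Evaluating the Gaussian integral in $t$, with $\kappa^2=2\Theta_0$, we obtain
\begin{equation}\label{eq.limit}
\frac{b^{\delta+\frac12}}{2\pi}\int_{-\pi}^\pi G(\vartheta)U_k(bw)\dd\vartheta\longrightarrow
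\frac{\Gamma(\delta_0)K_\ell^{-2\delta_0}}{\sqrt{2\pi(1-q^2)}}\exp\Big(-\Theta_0\frac{1+q}{1-q}\Big)>0.
\end{equation}

4. \emph{Normalization.} By \eqref{eq.norm}, $N_k/N_m\to1$, because $|k-m|\le1$ and $m/b\to1$. So
\[
\frac{4\pi b^{-m}m!}{N_mN_k}\,b^{-\delta-\frac12}=\frac{4\sqrt{2\pi}}{\mathcal I}\sqrt b\,(1+o(1)).
\]
Combine this with \eqref{eq.exact}, \eqref{eq.cauchy} and \eqref{eq.limit}. As $4\sqrt b=2\sqrt{2B}\,h^{-1/2}$, the resulting constant is \eqref{eq.C}.
\end{proof}

\section{The error term}\label{app.error}

\begin{lemma}\label{lem.error}
If $L\ge3$, there are $\rho\in(1,L-1)$ and $\eta>0$ such that $e^{-bd(\rho)}\le e^{-\eta b}\,h^{-2}t_h$ for small $h$.
\end{lemma}

\begin{proof}
We have $h^{-2}t_h=e^{-b\Sigma(L)+o(b)}$ with $\Sigma(L)=\frac L2\sqrt{L^2-4}-2\ln K_L$. By continuity of $d$, it is enough to show that $d(L-1)>\Sigma(L)$. At $L=3$,
\[
d(2)=3-2\ln2>1.6,\qquad\Sigma(3)=\frac{3\sqrt5}2-2\ln\frac{3+\sqrt5}2<1.5.
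\]
The inequality persists for $L\ge3$, since
\[
d'(L-1)=2(L-1)-\frac2{L-1}\ge L>\sqrt{L^2-4}=\Sigma'(L).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{FKSW} C.~L. Fefferman, S.-Y. Kwon, J. Shapiro and M.~I. Weinstein, \emph{Average lower bound on magnetic double-well tunneling with asymptotically large well separation}, arXiv:2610.26637.

\bibitem{FSW} C.~L. Fefferman, J. Shapiro and M.~I. Weinstein, \emph{Lower bound on quantum tunneling for strong magnetic fields}, SIAM J. Math. Anal. 54 (2022), 1105--1130.

\bibitem{FGMR} S. Fournais, Y. Guedes Bonthonneau, L. Morin and N. Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

\bibitem{FH} S. Fournais and B. Helffer, \emph{Spectral methods in surface superconductivity}, Birkh\"auser, 2010.

\bibitem{FM} S. Fournais and L. Morin, \emph{Magnetic tunneling between disc-shaped obstacles}, arXiv:2411.12384 (November 2024).

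\bibitem{FMR} S. Fournais, L. Morin and N. Raymond, \emph{Purely magnetic tunneling between radial magnetic wells}, Rev. Mat. Iberoam. 41 (2025), 1367--1392.

\bibitem{FS} S. Fournais and M. Persson Sundqvist, \emph{Lack of diamagnetism and the Little--Parks effect}, Comm. Math. Phys. 337 (2015), 191--224.

\bibitem{F} R.~L. Frank, \emph{On the tunneling effect for magnetic Schr\"odinger operators in antidot lattices}, Asymptot. Anal. 48 (2006), 91--120.

\bibitem{HK} B. Helffer and A. Kachmar, \emph{Quantum tunneling in deep potential wells and strong magnetic field revisited}, Pure Appl. Anal. 6 (2024), 319--352.

\bibitem{HKN} B. Helffer, A. Kachmar and F. Nicoleau, \emph{Flux effects on magnetic Laplace and Steklov eigenvalues in the exterior of a disk}, arXiv:2508.18119.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

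\bibitem{KR} W. Kohn and N. Rostoker, \emph{Solution of the Schr\"odinger equation in periodic lattices with an application to metallic lithium}, Phys. Rev. 94 (1954), 1111--1120.

\bibitem{M} L. Morin, \emph{Tunneling effect between radial electric wells in a homogeneous magnetic field}, Lett. Math. Phys. 114 (2024); arXiv:2309.15713.

\bibitem{SW} J. Shapiro and M.~I. Weinstein, \emph{Tight-binding reduction and topological equivalence in strong magnetic fields}, Adv. Math. 403 (2022); arXiv:2010.12097.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
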